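# Strong Completeness for Lax Modal Lambda Calculi

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lax modal lambda calculi, which include Moggi's monadic metalanguage, are the type theories of strong functors and monads. Particular effects are described by adding laws, such as commutativity, that are assumed at all types. In this article, we study completeness for arbitrary sets of such laws. We show that possible-world semantics and classical set-theoretic semantics each become incomplete after adding a single law. We then prove that constructive set-theoretic semantics never does: under the traditional convention that types are non-empty, every equational theory of a strong functor or monad is exactly the theory of one on an elementary topos. The laws may have any order and may mention effect operations. Under the same convention, an implication between laws that is provable in intuitionistic higher-order logic or in Martin-Löf type theory therefore has a purely equational proof. With excluded middle, this is false.

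## 1 Introduction

A modal logic is usually presented by adding axiom schemes to a minimal logic. A basic question about any semantics is whether it stays complete as schemes are added. For Kripke semantics the answer is negative [5, 21]. There are even modal logics whose axioms have more consequences in a weak second-order logic than in modal logic itself [1].

The same question arises for modal lambda calculi, where the objects of study are equations between proofs. Valliappan [22] identifies four *lax modal lambda calculi*, $\lambda_{SL}$, $\lambda_{SRL}$, $\lambda_{SJL}$ and $\lambda_{ML}$. Their modality $\Diamond$ is respectively a strong functor, pointed functor, semimonad and monad, and the last is Moggi's metalanguage [14]. He proves the four equational theories complete for a proof-relevant possible-world semantics. The aim, inherited from Mitchell and Moggi [13], is a semantics in which types can be handled like sets.

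A programmer's monad, however, satisfies more equations than the three monad laws. It may be commutative, its effects may be discardable, or it may have operations with laws of their own. Like axiom schemes, these laws are assumed at *every* type. Two questions follow.

1. Do possible-world models, or monads on sets, stay complete when laws are added?
2. Is there a set-like semantics that is complete for every choice of laws? In particular, suppose we prove that every monad satisfying laws $E$ satisfies a law $e$, using sums, subsets, quotients and induction. Must $e$ follow from $E$ by equational reasoning?

Our first objective is to answer the first question negatively. Possible-world semantics is already incomplete for commutative monads, and a single law suffices to make classical sets incomplete.

Our second and main objective is to answer the second question positively for constructive mathematics. Given any set $E$ of laws, we construct a topos with a modality that satisfies exactly the equational consequences of $E$ (Theorem 9). Consequence is understood here with non-empty types, a proviso that cannot simply be dropped. We obtain strong completeness and the conservativity of dependent type theory as corollaries.

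The difficulty is that a topos has many objects that are not types of the calculus, and the laws must hold at all of them. The Yoneda embedding does not ensure this. For example, the constant monad $\Diamond X=1$ satisfies $m,n:\Diamond\alpha\vdash m=n$, but its cocontinuous extension to presheaves sends $1+1$ to $1+1$. We instead use realizability, arranging that every instance of a law in the topos is realized by an instance of the same law in the calculus.

## 2 Overview of lax modal lambda calculi and their laws

*Syntax.* Types are built from type variables $\alpha$ and base types $b$:
$$A,B ::= \alpha \mid b \mid 1 \mid A\times B \mid A\to B \mid \Diamond A .$$
A type is *closed* if it has no type variables. The calculus $\lambda_{SL}$ is the simply typed $\beta\eta$-calculus with constants $\mathsf{map}:(A\to B)\to\Diamond A\to\Diamond B$. Writing $\Diamond f$ for $\mathsf{map}\,f$, its modal equations are
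$$\Diamond\,\mathrm{id}=\mathrm{id},\qquad \Diamond(g\circ f)=\Diamond g\circ\Diamond f ,$$
where $f,g$ are variables. The construct $\mathsf{letmap}\ x=t\ \mathsf{in}\ u$ of [22] is $\Diamond(\lambda x.u)\,t$.

A *signature* consists of base types, constants of closed type, and *operations*. An operation has an arity given by the grammar
$$S ::= \alpha \mid C \mid S\times S \mid C\to S \mid \Diamond S \qquad (C \text{ closed}),$$
for one fixed variable $\alpha$. Every $f:A\to B$ induces $Sf:S(A)\to S(B)$ by recursion on $S$. The operation provides a constant $\mathsf{op}:S(A)\to\Diamond A$ for each $A$, and the naturality equation $\Diamond f\,(\mathsf{op}\,s)=\mathsf{op}\,(Sf\,s)$. Raising and catching exceptions, choice, and reading and writing state are operations in this sense.

A *law* is an equation $\Gamma\vdash t=u:A$ between arbitrary well-typed terms. We write $E\vdash e$ if $e$ is derivable using all type-substitution instances of the laws in $E$.

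Both $\mathsf{return}$ (of arity $\alpha$) and $\mathsf{join}$ (of arity $\Diamond\Diamond\alpha$) are operations. Adding one or both, with the applicable associativity and unit laws, presents $\lambda_{SRL}$, $\lambda_{SJL}$ and $\lambda_{ML}$. Our positive results thus cover all four calculi at once. In $\lambda_{ML}$ we write $x\leftarrow t;u$ for $\mathsf{join}(\Diamond(\lambda x.u)\,t)$, and $t;u$ if $x$ is unused.

The traditional lambda calculus has variables of every type available at all times. Accordingly, we define
$$E\vdash^+(\Gamma\vdash t=u)\quad\text{iff}\quad E\vdash(\Gamma,\Gamma'\vdash t=u)\ \text{ for some }\Gamma' .$$
Call a law *inhabited* if its context admits a term of each of its type variables, of each base type, and of $\Diamond 1$. For an inhabited law $e$, the statements $E\vdash^+e$ and $E\vdash e$ are equivalent. Indeed, after substituting $1$ for the other type variables, every type in $\Gamma'$ has a term in context $\Gamma$.

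*Semantics.* A *model* is a cartesian closed category with an assignment $\Diamond$ on objects and an interpretation of the base types, the constants, $\mathsf{map}$ and the operations, satisfying the equations above at all objects. The equations for $\mathsf{map}$ say that $\Diamond$ is a strong functor [10].

A *valuation* assigns objects to type variables. A model *satisfies* a law if the two sides denote the same morphism under every valuation. Derivability $\vdash$ is sound for this semantics. By induction on types and terms, isomorphic valuations give isomorphic interpretations of all types, and these isomorphisms commute with the interpretations of terms.

A *topos model* is a model whose category is an elementary topos with a natural numbers object.

## 3 Incompleteness of possible-world and classical semantics

In this section we work in $\lambda_{ML}$ with no further signature.

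*Possible-world semantics.* A frame in the sense of [22] determines a model on presheaves. We need only one feature of it: $(\Diamond P)_w$ is the set of triples $(v,r,p)$, where $r$ witnesses $w\mathrel{R_m}v$ and $p\in P_v$, and morphisms act on the last component. Consider the following laws, for $m:\Diamond\alpha$ and $n:\Diamond\beta$.
$$x\leftarrow m;\,y\leftarrow n;\,\mathsf{return}(x,y)\ =\ y\leftarrow n;\,x\leftarrow m;\,\mathsf{return}(x,y)\tag{Com}$$
$$x\leftarrow m;\,y\leftarrow m;\,\mathsf{return}(x,y)\ =\ x\leftarrow m;\,y\leftarrow m;\,\mathsf{return}(x,x)\tag{Dup}$$

**Proposition 1.** *Every frame satisfying* (Com) *satisfies* (Dup), *but* $\mathrm{Com}\nvdash^+\mathrm{Dup}$.

*Proof.* Let $(v,r,(a,a'))$ be a value of the left side of (Dup). By (Com) with $n=m$, it is fixed by $\Diamond\,\mathrm{swap}$. Hence $a=a'$, which gives (Dup).

The finite powerset monad on sets satisfies (Com) and refutes (Dup) at $m=\{0,1\}$. When type variables denote non-empty sets, so do all types, and thus additional variables do not help. ∎

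*Classical semantics.* For $m:\Diamond1$, consider
$$m;\mathsf{return}(m;m)\ =\ m;\mathsf{return}\,m\ :\ \Diamond\Diamond1\tag{After}$$
$$m;m\ =\ m\ :\ \Diamond 1.\tag{Idem}$$

**Proposition 2.** *Every strong monad on a Boolean topos that satisfies* (After) *satisfies* (Idem), *but* $\mathrm{After}\nvdash^+\mathrm{Idem}$.

*Proof.* We argue internally. Suppose $m;m\neq m$. Define $f:\Diamond1\to\Diamond1$ by $f(n)=m$ if $n=(m;m)$, and $f(n)=\mathsf{return}()$ otherwise. Binding both sides of (After) to $f$ gives $m;m=m$, a contradiction. Excluded middle now gives (Idem).

For the countermodel, let $N=\{1,a,0\}$ be the monoid with $aa=0$ and $0$ absorbing. For a poset $X$, let $\pi X$ be the discrete poset of its connected components. On the cartesian closed category of posets, put
$$\Diamond X=(\{1\}\times X)+(\{0<a\}\times\pi X).$$
This is a quotient of $N\times X$, and we write its elements as $[n,x]$. Put $\mathsf{return}\,x=[1,x]$. For monotone $k:Z\times X\to\Diamond Y$, define the Kleisli extension by
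$$k^\dagger(z,[n,x])=[nn',y],\qquad\text{where }k(z,x)=[n',y].$$

For $n=1$ this is $k$. On each component of $Z\times X$, both the component of $y$ and the truth of $n'=1$ are constant. So for $n\neq1$ the result is uniformly $[n,y]$ or uniformly $[0,y]$ on that component. Thus $k^\dagger$ is well defined and monotone. The strong monad laws follow from the monoid laws.

We have $\Diamond1=N$, and sequencing is multiplication. The law (After) reads $[m,mm]=[m,m]$. It holds for $m=1$ trivially, and otherwise because $0$ and $a$ are connected. But $aa\ne a$. As before, all types can be taken non-empty. ∎

## 4 A conservative extension by descending types

For the rest of the construction, fix a signature and a set $E$ of laws.

Realizability toposes are normally built from a universal type $U$, of which $U\to U$ is a retract [11]. Adding one is not conservative. It yields fixed points, and hence a solution of $m=(m;n)$ for every $n:\Diamond1$. The law $m;m=\mathsf{return}()$ then forces $n=\mathsf{return}()$, although the writer monad on $\mathbb Z/2$ satisfies that law. We use instead a sequence $U_0,U_1,\dots$ in which each type contains the function space of the *next* one.

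*Syntax.* Add a base type $b_\alpha$ for each type variable $\alpha$. Let $\mathbb F$ consist of the type operators
$$F(X)=X\times X,\qquad F(X)=X\to X,\qquad F(X)=\Diamond X,\qquad F(X)=b,$$
where $b$ ranges over the original base types and the $b_\alpha$. For $f:A\to B$ and $g:B\to A$, let $F(f,g):F(A)\to F(B)$ be respectively $f\times f$, $\lambda h.\,f\circ h\circ g$, $\Diamond f$ and $\mathrm{id}$.

For $k\ge0$ and $F\in\mathbb F$, add a base type $U_k$ and constants
$$\mathsf{up}_k:U_{k+1}\to U_k,\quad \mathsf{dn}_k:U_k\to U_{k+1},\quad \mathsf{in}^F_k:F(U_{k+1})\to U_k,\quad \mathsf{out}^F_k:U_k\to F(U_{k+1}).$$
Let $E'$ consist of $E$ and the equations
$$\mathsf{out}^F_k\circ\mathsf{in}^F_k=\mathrm{id},\tag{1}$$
$$\mathsf{out}^F_k\circ\mathsf{up}_k=F(\mathsf{up}_{k+1},\mathsf{dn}_{k+1})\circ\mathsf{out}^F_{k+1},\tag{2}$$
$$\mathsf{out}^F_{k+1}\circ\mathsf{dn}_k=F(\mathsf{dn}_{k+1},\mathsf{up}_{k+1})\circ\mathsf{out}^F_k.\tag{3}$$
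The laws of $E$ may now be instantiated at the new types.

*Semantics.* Fix infinitely many variables of each closed type of the extended signature. For closed $A$, let $D_A$ be the set of terms of type $A$ in these variables, modulo $E'\vdash^+$. Each $D_A$ is non-empty. An element of $D_{A\to B}$ is determined by its action on $D_A$, as one sees by applying it to a fresh variable.

The *term model* $\mathcal T$ has the closed types as objects and the sets $D_{A\to B}$ as hom-sets. For a valuation $\rho$ in $\mathcal T$, we write $A\rho$ and $t^\rho:D_{\Gamma\rho}\to D_{A\rho}$ for the interpretations of $A$ and $t$.

**Proposition 3 (Term model).** *For a law $e$ of the original signature, the following are equivalent:*

1. $E\vdash^+e$;
2. *$\mathcal T$ satisfies $e$;*
3. *$e$ holds in $\mathcal T$ under the valuation $\alpha\mapsto b_\alpha$.*

*Proof.* The first statement implies the second by substitution, and the second implies the third.

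Assume the third. Evaluating at distinct variables gives a derivation from $E'$ of the instance $e[b_\alpha/\alpha]$, in some larger context. We may substitute $1$ for any type variables left in it. The new symbols in the derivation involve a finite set $\mathbb F_0$ of operators, and indices below some $N\geq 1$.

Replace $b_\alpha$ by $\alpha$. Define $U_N=1$ and, going downwards,
$$U_k=\prod_{F\in\mathbb F_0}F(U_{k+1}).$$
Let $\mathsf{out}^F_k$ be the projection. Let $\mathsf{in}^F_k$ place its argument in component $F$ and fresh variables in the other components. Let $\mathsf{up}_{N-1}$ and $\mathsf{dn}_{N-1}$ be fresh variables, and for $k<N-1$ put
$$\mathsf{up}_k=\prod_{F\in\mathbb F_0}F(\mathsf{up}_{k+1},\mathsf{dn}_{k+1}),\qquad \mathsf{dn}_k=\prod_{F\in\mathbb F_0}F(\mathsf{dn}_{k+1},\mathsf{up}_{k+1}).$$

Add the finitely many fresh variables to every context. Each use of (1)–(3) becomes a $\beta\eta$-equality. Each instance of a law of $E$, or of an equation of the calculus, remains such an instance. Hence $E\vdash^+e$. ∎

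## 5 Realizability semantics

We next enlarge $\mathcal T$ to a model with many more objects and the same laws.

*Predicates.* A *predicate* $\varphi$ on a set $I$ consists of a closed type $A$ and subsets $\varphi(i)\subseteq D_A$. An element $r\in D_{A\to B}$ *realizes* $\varphi\le\psi$ if it maps $\varphi(i)$ into $\psi(i)$ for every $i$. We write $\varphi\le\psi$ if such an $r$ exists, and call the predicates *equivalent* if also $\psi\le\varphi$.

For $P\subseteq D_A$ and $Q\subseteq D_B$, let $P\wedge Q\subseteq D_{A\times B}$ be the set of pairs from $P$ and $Q$. Let $(P\to Q)\subseteq D_{A\to B}$ be the set of elements mapping $P$ into $Q$. Applied pointwise, these give meets and implications of predicates. Intersections and unions over the fibres of a function give the quantifiers $\forall$ and $\exists$. All of these commute with reindexing.

*Setoids.* A *setoid* is a non-empty set $X$ with a predicate $[x\approx y]\subseteq D_{\tau X}$ such that
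$$[x\approx y]\le[y\approx x],\qquad [x\approx y]\wedge[y\approx z]\le[x\approx z].$$
We call $\tau X$ its *realizer type*. The sets $[x\approx x]$ may be empty.

The product $X\times Y$ carries the conjunction of the two predicates. The setoid $Y^X$ consists of all functions $X\to Y$, with
$$[f\approx g]=\bigcap_{x,y}\big([x\approx y]\to[fx\approx gy]\big).$$
We say that $r$ *tracks* $f$ if $r\in[f\approx f]$. Morphisms are tracked functions, where $f$ and $g$ are identified if $[f\approx g]\neq\emptyset$. This gives a cartesian closed category $\mathcal S$, in which projections, pairing, evaluation and currying are tracked by the corresponding lambda terms.

A setoid is *modest* if $[x\approx y]\cap[x'\approx y']\ne\emptyset$ implies $x=y=x'=y'$. Directly from the definitions:

> **(M)** Two functions into a modest setoid that have a common tracker are equal as morphisms.

Each closed type $A$ gives a modest setoid $\Delta A$ on $D_A$, with $[a\approx a']=\{a\}\cap\{a'\}$. We interpret a base type $b$ by $\Delta b$.

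*The modality.* A *test* on $X$ is a tracked function $g:X\to\Delta C$, for any closed type $C$. The elements of $\Diamond X$ are all families $M$ that assign an element $M_g\in D_{\Diamond C}$ to each test $g:X\to\Delta C$. We say that $m\in D_{\Diamond\tau X}$ *realizes* $M$ if
$$\Diamond k\;m=M_g\quad\text{for every test $g$ and every tracker $k$ of $g$.}$$
Let $[M\approx M']$ be the set of elements that realize both $M$ and $M'$. Since $m$ realizes at most one family, $\Diamond X$ is a modest setoid.

A valuation $\sigma$ in $\mathcal S$ determines the valuation $\tau\sigma$ in $\mathcal T$ that takes realizer types. By construction, the realizer type of $[\![A]\!]\sigma$ is $A(\tau\sigma)$.

**Proposition 4 (Setoid model).** *The category $\mathcal S$ is a model with the following properties.*

- **(T)** *The interpretation $[\![t]\!]\sigma$ of a term is given by a function tracked by $t^{\tau\sigma}$.*
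- **(R)** *For a valuation $\rho$ in $\mathcal T$, there are isomorphisms $[\![A]\!](\Delta\rho)\cong\Delta(A\rho)$, tracked in both directions by the identity. Under them, $[\![t]\!](\Delta\rho)$ is $t^\rho$.*

*Proof.* Suppose that each constant $c$ in $t$ is interpreted by an element $\xi$ such that $[\xi\approx\xi]$ contains $c$, taken at the realizer types. Then (T) holds for $t$, by induction on $t$. We provide such interpretations in turn.

*The constant $\mathsf{map}$.* For $f:X\to Y$ and $M\in\Diamond X$, put $(\Diamond f\,M)_g=M_{g\circ f}$ if $g\circ f$ is a test, and choose any value otherwise.

Let $r\in[f\approx f']$, let $m$ realize $M$, and let $k$ track a test $g$ on $Y$. For $s\in[x\approx y]$ we have $k(rs)=gfx=gf'y$. The sets $[x\approx x]$ and $[y\approx y]$ are then also non-empty, so $gfx=gf'x$ and $gfy=gf'y$. Thus $k\circ r$ tracks both $g\circ f$ and $g\circ f'$, and
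$$\Diamond k\,(\Diamond r\,m)=\Diamond(k\circ r)\,m=M_{g\circ f}=M_{g\circ f'}.$$
So $\Diamond r\,m$ realizes both $\Diamond f\,M$ and $\Diamond f'\,M$, as required. Once applied to an argument, the two functor equations have modal type. They therefore follow from (T) and (M).

*The isomorphisms.* By induction on $A$ and functoriality, it suffices to treat one type former applied to setoids of the form $\Delta A$. Units and products are immediate.

A tracked function $\Delta A\to\Delta B$ has exactly one tracker. Sending it to that tracker, and untracked functions anywhere, gives $(\Delta B)^{\Delta A}\cong\Delta(A\to B)$.

In particular, a test $g$ on $\Delta A$ has a unique tracker $k_g$. Hence $M\mapsto M_{\mathrm{id}}$ and $m\mapsto(\Diamond k_g\,m)_g$ give $\Diamond\Delta A\cong\Delta\Diamond A$. All these maps are tracked by the identity. We interpret constants of closed type through these isomorphisms.

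*Operations.* Let $\mathsf{op}$ have arity $S$. For a test $g:X\to\Delta C$, let $g^S$ be the composite function
$$S(X)\xrightarrow{\ Sg\ }S(\Delta C)\cong\Delta S(C).$$
By (T), it is tracked by $Sk$ for every tracker $k$ of $g$. Define $(\mathsf{op}\,s)_g=\mathsf{op}(g^Ss)$. If $r\in[s\approx s']$, naturality in $\mathcal T$ gives
$$\Diamond k\,(\mathsf{op}\,r)=\mathsf{op}(Sk\,r)=\mathsf{op}(g^Ss)=\mathsf{op}(g^Ss').$$
So $\mathsf{op}\,r$ realizes both $\mathsf{op}\,s$ and $\mathsf{op}\,s'$. This completes the proof of (T). Naturality of operations in $\mathcal S$ and the last claim of (R) follow from (T) and (M). ∎

By (T) and (M), the model $\mathcal S$ satisfies every law of $\mathcal T$ whose type is a modal or base type. At a type variable, however, a common tracker does not imply equality. We handle this case by extracting subterms, in the manner of Böhm's theorem. Call $\mathcal T$ *non-trivial* if some $D_Z$ has two elements.

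**Lemma 5 (Separation).** *Suppose $\mathcal T$ is non-trivial and satisfies*
$$\Gamma\vdash x\,s_1\cdots s_n=y\,s'_1\cdots s'_l:\alpha,$$
*where $x,y$ are variables. Then $x$ and $y$ are the same variable, and $\mathcal T$ satisfies $\Gamma\vdash s_i=s'_i$ for each $i$.*

*Proof.* Fix a valuation $\rho$ in $\mathcal T$, an environment $\gamma\in D_{\Gamma\rho}$ and a closed type $Z$. Let $X$ be the setoid on $D_{\rho\alpha}$ with realizer type $\rho\alpha\times Z$ and
$$[a\approx a']=(\{a\}\cap\{a'\})\wedge D_Z .$$
Since $D_Z$ is non-empty, $X\cong\Delta(\rho\alpha)$. Let $\sigma$ be $\Delta\rho$ with $\alpha$ reassigned to $X$, and put $\rho'=\tau\sigma$.

By (R) and invariance under isomorphic valuations, there are isomorphisms $h_A:[\![A]\!]\sigma\to\Delta(A\rho)$ that carry $[\![t]\!]\sigma$ to $t^\rho$. Choose a tracker $j_A$ of $h_A$. Say that $r\in D_{A\rho'}$ *represents* $a\in D_{A\rho}$ if $r\in[\xi\approx\xi]$ for some $\xi$ with $h_A\xi=a$. We have three facts.

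- Every $a$ has a representative $r$, and any representative satisfies $j_Ar=a$.
- If $\gamma'$ represents $\gamma$ componentwise, then $t^{\rho'}\gamma'$ represents $t^\rho\gamma$. This follows from (T).
- If $r$ represents $a$ at a type $A_1\to\dots\to A_n\to\alpha$, then so does $\lambda\vec z.\,(\mathsf{fst}(r\,\vec z),\,w\,\vec z)$, for any $w$ of the appropriate type. This holds because $X$ places no constraint on second components.

We may therefore choose $\gamma'$ representing $\gamma$ while prescribing the functions $w$ for $x$ and $y$. The assumed law holds at $\rho'$ and $\gamma'$.

If $x$ and $y$ differ, choose $Z$ with two distinct elements, and take the two corresponding constant functions for $w$. The two sides of the law then have different second components, a contradiction.

So $x$ and $y$ are one variable, of type $A_1\to\dots\to A_n\to\alpha$. Choose $Z=A_i\rho$ and $w\,\vec z=j_{A_i}z_i$. The second component of the left side is $j_{A_i}(s_i^{\rho'}\gamma')=s_i^\rho\gamma$. That of the right side is likewise $(s'_i)^\rho\gamma$. These are equal, and $\rho$ and $\gamma$ were arbitrary. ∎

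**Proposition 6 (Preservation of laws).** *If $\mathcal T$ is non-trivial, then $\mathcal S$ satisfies every law of the original signature that $\mathcal T$ satisfies.*

*Proof.* Call a type *curried* if it has the form $A_1\to\dots\to A_n\to o$, where the $A_i$ are curried and $o$ is a type variable, a base type or any modal type. Every type is definably isomorphic to a finite product of curried types. So every law is equivalent, in all models, to finitely many laws whose type and context are curried.

Put both sides of such a law in long $\beta\eta$-normal form, treating modal types as atomic and $\mathsf{map}$ and the operations as constants. We proceed by induction on their total size.

At a function type, both sides are abstractions, and we apply the induction hypothesis to their bodies. At a modal or base type, we use (T) and (M).

At a type variable $\alpha$, neither side is headed by a constant, since every constant has a closed type or a modal result. Both sides are thus variables applied to arguments of curried type. By Lemma 5, the variables coincide and the arguments are pairwise equal in $\mathcal T$. The induction hypothesis makes them equal in $\mathcal S$, and the law follows by congruence. ∎

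## 6 Completeness and conservativity results

It remains to find a topos inside $\mathcal S$. The descending types supply its set of truth values.

A *truth value* is a sequence $P$ of subsets $P_k\subseteq D_{U_k}$ such that $\mathsf{up}_k$ maps $P_{k+1}$ into $P_k$ and $\mathsf{dn}_k$ maps $P_k$ into $P_{k+1}$. Let $\Omega$ be the set of truth values. It is closed under arbitrary levelwise unions and intersections.

A family $P:I\to\Omega$ gives a predicate $i\mapsto P(i)_k$ for each $k$, and these predicates are all equivalent. A predicate is *small* if it is equivalent to one of this form. A setoid is *small* if its equality predicate is small.

**Lemma 7 (Coding).** *Let $F\in\mathbb F$ and $R_k\subseteq D_{F(U_k)}$. Suppose that $F(\mathsf{up}_k,\mathsf{dn}_k)$ maps $R_{k+1}$ into $R_k$, and that $F(\mathsf{dn}_k,\mathsf{up}_k)$ maps $R_k$ into $R_{k+1}$. Then*
$$\widehat R_k=\{u\in D_{U_k}\mid \mathsf{out}^F_k\,u\in R_{k+1}\}$$
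*defines a truth value. Moreover, $\mathsf{out}^F_0$ maps $\widehat R_0$ into $R_1$, and $\mathsf{in}^F_0$ maps $R_1$ into $\widehat R_0$.*

*Proof.* Closure under $\mathsf{up}_k$ follows from (2), and closure under $\mathsf{dn}_k$ from (3). The last two claims follow from the definition and from (1). ∎

The two realizers in this lemma do not depend on $R$, so it applies to indexed families. We now use the notion of a tripos, recalled in Appendix A.

**Proposition 8.** *The small predicates form a tripos. The small setoids include $\Delta b$, for the original base types and the $b_\alpha$, and are closed under finite products, exponentials and $\Diamond$.*

*Proof.* For $P,Q\in\Omega$, Lemma 7 applies to $R_k=P_k\wedge Q_k$ and to $R_k=(P_k\to Q_k)$. Hence small predicates are closed under meets and implications. Intersections and unions in $\Omega$ give closure under $\top$, $\bot$, $\forall$ and $\exists$. The predicate $P\mapsto P_0$ on $\Omega$ is generic by the definition of smallness. This proves the first claim, and also closure of small setoids under products and exponentials. Lemma 7 with $F=b$ and constant sequences $R$ shows that $\Delta b$ is small.

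Now let $X$ be small, with equality given by $P:X\times X\to\Omega$. Let $X_k$ be the set $X$ with equality $P(x,y)_k$. The identity function is tracked between any two of $X,X_0,X_1,\dots$. These setoids therefore have the same tests, and their images under $\Diamond$ have the same elements.

If $r$ tracks one of these identity functions, then $\Diamond r$ tracks the identity between the corresponding images, by the proof of Proposition 4. So for each pair $M,M'$, the sets
$$R_k=[M\approx M']\ \text{ computed in }\Diamond X_k$$
satisfy the hypotheses of Lemma 7 for $F=\Diamond$. As a predicate in $M,M'$, the set $R_1$ is equivalent to the equality of $\Diamond X$. Hence $\Diamond X$ is small. ∎

**Theorem 9 (Topos completeness).** *For every signature and every set $E$ of laws, there is a topos model $\mathcal E$ such that, for every law $e$,*
$$\mathcal E\text{ satisfies }e\quad\text{if and only if}\quad E\vdash^+e .$$

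*Proof.* If $\mathcal T$ is trivial, then $E\vdash^+e$ for all $e$ by Proposition 3, and we take the degenerate topos. Assume that $\mathcal T$ is non-trivial.

The tripos of Proposition 8 determines a topos whose objects are the small setoids and whose morphisms are functional relations. Call a small setoid $Y$ *complete* if every morphism into $Y$ in this topos is induced by a tracked function. Let $\mathcal E$ be the full subcategory of $\mathcal S$ on the complete small setoids. By facts (A1)–(A4) of Appendix A, $\mathcal E$ is equivalent to this topos and has a natural numbers object. We show that it is closed under the structure of $\mathcal S$.

*Modest small setoids are complete.* Let $G$ be a functional relation from $X$ to a modest $Y$. By single-valuedness, each $x$ has at most one $y$ with $G(x,y)\neq\emptyset$. Let $fx$ be this $y$ if it exists, and any element of $Y$ otherwise. Since $\exists$ is union, totality gives $[x\approx x]\le G(x,fx)$. Compatibility with $\approx$ and single-valuedness then show that $f$ is tracked and induces $G$. Thus $\mathcal E$ contains the terminal object, the setoids $\Delta b$ of Proposition 8, and $\Diamond X$ for every small $X$.

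*Products and exponentials.* Products of complete setoids are complete by (A2). Let $Y$ be complete, let $X$ be small, and let $G:Z\to Y^X$ be a morphism of the topos. Then $\mathrm{ev}\circ(G\times X)$ is induced by a tracked function. Its transpose $g:Z\to Y^X$ in $\mathcal S$ satisfies
$$\mathrm{ev}\circ(g\times X)=\mathrm{ev}\circ(G\times X).$$
The definition of equality on $Y^X$ says that, in the internal logic, two elements with the same values are equal. Hence $g$ induces $G$, and $Y^X$ is complete.

It follows that $\mathcal E$ is a topos model in which types and terms are interpreted as in $\mathcal S$. If $E\vdash^+e$, then $\mathcal E$ satisfies $e$ by Propositions 3 and 6. Conversely, suppose that $\mathcal E$ satisfies $e$. Then $e$ holds under $\alpha\mapsto\Delta b_\alpha$. By (R), it holds in $\mathcal T$ under $\alpha\mapsto b_\alpha$, and Proposition 3 gives $E\vdash^+e$. ∎

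**Corollary 10 (Strong completeness).** *Let $E$ be any set of laws and $e$ an inhabited law, in $\lambda_{SL}$, $\lambda_{SRL}$, $\lambda_{SJL}$ or $\lambda_{ML}$ over any signature. Then $E\vdash e$ if and only if every topos model of $E$ satisfies $e$.*

*Proof.* One direction is soundness. For the other, the model of Theorem 9 satisfies $E$, and hence $e$. So $E\vdash^+e$, and $E\vdash e$ since $e$ is inhabited. ∎

Toposes interpret intuitionistic higher-order arithmetic with sums, subsets, quotients and power types. Adding all of these, and assuming $E$ at every new type, therefore proves no new inhabited law.

The construction also applies to dependent type theory, the metalanguage of [22]. Let MLTT be extensional Martin-Löf type theory with $\Pi$-, $\Sigma$- and identity types, finite sums, natural numbers and a hierarchy of universes starting with $\mathcal U$. As for its usual set-theoretic model, we assume a matching hierarchy of Grothendieck universes.

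For a finite signature and finite $E$, let $\Theta_E$ be the following context. It declares $\Diamond:\mathcal U\to\mathcal U$, the base types in $\mathcal U$, the constants, and polymorphic $\mathsf{map}$ and operations. It also assumes their equations and the laws $E$, with type variables quantified over $\mathcal U$.

**Corollary 11 (Conservativity of type theory).** *If MLTT proves the universal closure of a law $e$ in context $\Theta_E$, then $E\vdash^+e$.*

*Proof.* We may assume that $\mathcal T$ is non-trivial. We use the standard assembly model of type theory [7], with $\Omega$ as its truth values. Lemma 7 gives operations $\wedge$ and $\to$ on $\Omega$, and $\vee$ has its second-order definition.

An *assembly* is a set with a non-empty truth value $\|x\|$ for each element. Contexts are assemblies, types are families of assemblies, and terms are sections $f$ with $\|\gamma\|\le\|f\gamma\|$. The type formers are as follows.

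- A $\Sigma$-type consists of pairs, with $\|(x,y)\|=\|x\|\wedge\|y\|$.
- A $\Pi$-type consists of the dependent functions for which $\|f\|=\bigcap_x(\|x\|\to\|fx\|)$ is non-empty.
- An identity type has one element, with truth value $\top$, if its sides are equal. Otherwise it is empty.
- Sums are disjoint unions, with $\|\mathsf{inl}\,x\|=\|x\|\vee\bot$ and $\|\mathsf{inr}\,y\|=\bot\vee\|y\|$.
- Natural numbers have $\|n\|=\bigcap_{P:\mathbb N\to\Omega}\big(P0\to\bigcap_i(Pi\to P(i+1))\to Pn\big)$.
- A universe consists of the assemblies in the matching Grothendieck universe, each with truth value $\top$.

The term formers are the set-theoretic ones, so their equations hold. The required entailments are the corresponding logical rules of the tripos. For a function $f$ defined by recursion on $\mathbb N$, take $Pi=\|i\|\wedge\|fi\|$.

Interpret $\Diamond X$ by its realized elements, with the truth values constructed in Proposition 8, and likewise $\Delta b$. After adding one unrealized element, an assembly is a small setoid. By induction, the two interpretations of each simple type are isomorphic in $\mathcal S$. The trackers of these isomorphisms are built from $\mathsf{in}_0$, $\mathsf{out}_0$, $\mathsf{up}_0$, $\mathsf{dn}_0$ and $\mathsf{map}$, and do not depend on the valuation. By (T), $\mathsf{map}$ and the operations therefore have realizers independent of their type arguments, so they inhabit their polymorphic types.

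By Propositions 4 and 6, each equation assumed in $\Theta_E$ holds at every valuation. True identity types have truth value $\top$, so the universal closures are inhabited as well. Thus $\Theta_E$ has an element. Interpreting the given proof at this element shows that $e$ holds under $\alpha\mapsto\Delta b_\alpha$. Now (R) and Proposition 3 give $E\vdash^+e$. ∎

The argument of Proposition 2 can be carried out in MLTT with excluded middle. Both corollaries therefore fail classically.

## 7 Related and further work

*Completeness for lambda calculi.* Friedman [6] proved $\beta\eta$-equality complete for sets, and Mitchell and Moggi [13] proved Kripke lambda models complete for arbitrary equational theories. Scott [18] obtained topos models from the Yoneda embedding, Breazu-Tannen and Meyer [2] proved polymorphism conservative over simply typed theories, and Pitts [16] embedded models of polymorphism in toposes. These embedding and conservativity results retain the given equations at the given types. Theorem 9 also extends a type constructor, together with its laws, to every object of the topos.

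*Modal semantics.* Valliappan's completeness theorem [22] concerns the four calculi without additional laws, and Proposition 1 shows that it does not extend to all laws. His cover semantics [23] treats provability rather than equality of proofs. Kavvos [9] extends modalities to presheaves by Kan extension, which need not preserve laws, as the example in Section 1 shows.

*Sources of the method.* Our modality on setoids is a form of $\top\top$-lifting [8, 12]. Lemma 5 is a version, relative to a modal theory, of the separation behind Statman's typical ambiguity theorem [19, 20]. Equations (2) and (3) are modelled on Scott's $D_\infty$ construction [17]. Obtaining an infinite descending hierarchy from the finiteness of derivations goes back to Wang's negative types [24]. Lietz and Streicher [11] show that typed realizability gives a tripos only in the presence of a universal type, an obstacle that we avoid by keeping only the small predicates. Setoids with functions as morphisms, and their complete objects, are studied in [4, 15].

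*Empty types.* The hypothesis that $e$ is inhabited cannot be removed from Corollary 10. Take one base type $b$ and the single law $z:b,\ x,y:\alpha\vdash x=y$. In a topos, setting $\alpha=1+1$ shows that $b$ is initial. Hence every topos model also satisfies
$$k:(b\to\beta)\to b,\ \ x,y:\alpha\ \vdash\ x=y .$$
Now adjoin a new strict initial object $0'$ to the category of sets. The result is cartesian closed, with $(X\to0')=0'$ for every set $X$. Take the identity monad and $b=\emptyset$. The first law holds, but the second fails at $\beta=0'$ and $\alpha=2$.

*Open questions.* Our toposes are built by realizability. We do not know whether Theorem 9 holds for presheaf toposes when $\Diamond$ may be any strong functor, not necessarily one determined by a frame. Sums may be used freely in the proofs covered by Corollaries 10 and 11, but we have not treated laws whose statements contain sum types. Nor have we treated operations outside the arities of Section 2, such as the product of an applicative functor.

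## A Definitions and facts about triposes

A *tripos* over sets assigns a preorder of predicates to each set, with reindexing along functions. Each preorder has finite meets and implications, preserved by reindexing. Reindexing has right adjoints $\forall$ satisfying the Beck–Chevalley condition. Finally, there is a *generic* predicate, of which every predicate is a reindexing up to equivalence. The remaining connectives are then definable.

A *functional relation* between sets with symmetric and transitive predicates $\approx$ is a predicate $G$ satisfying:

- strictness: $G(x,y)\le[x\approx x]\wedge[y\approx y]$;
- compatibility: $G(x,y)\wedge[x\approx x']\wedge[y\approx y']\le G(x',y')$;
- single-valuedness: $G(x,y)\wedge G(x,y')\le[y\approx y']$;
- totality: $[x\approx x]\le\exists y.\,G(x,y)$.

We use the following facts. The first three are from [4].

**(A1)** These sets, with functional relations up to equivalence, form an elementary topos. Its internal first-order logic is computed in the tripos, with $\approx$ as equality and quantifiers restricted to $[x\approx x]$. Adding an element whose equalities are all $\bot$ does not change an object up to isomorphism, so the underlying sets may be assumed non-empty.

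**(A2)** A function $f$ with $[x\approx x']\le[fx\approx fx']$ induces the functional relation $[x\approx x]\wedge[fx\approx y]$. This assignment preserves identities, composition and finite products. Two such functions $f,g$ induce the same morphism exactly when $[x\approx x']\le[fx\approx gx']$.

**(A3)** Every object is isomorphic to a *weakly complete* one, and every morphism into a weakly complete object is induced by a function.

**(A4)** The topos has a natural numbers object. Indeed, $\mathbb N$ with equality $\top$ on the diagonal and $\bot$ elsewhere has an injective endomorphism and a point disjoint from its image, and this suffices in any topos [3].
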